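\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kb}{\overline{k}}

\begin{document}

\title[Cubic surfaces over semi-local rings]{Cubic surfaces, semi-local rings and Colliot-Th\'el\`ene's isotropy problem}
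\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular semi-local domain with fraction field $K$. Colliot-Th\'el\`ene conjectured that a nonsingular quadratic form over $R$ which is isotropic over $K$ has a unimodular zero over $R$. We prove the corresponding statement for cubic forms in four variables: a smooth cubic surface over $R$ with a $K$-point has an $R$-point. The ring may have any dimension and characteristic, and may be ramified. We only exclude residue fields with at most $384$ elements. The main step is a version of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces over semi-local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a semi-local ring; all rings in this paper are commutative and Noetherian. A form $F \in R[x_1, \dots, x_n]$ is \emph{nonsingular} if it defines a smooth hypersurface over every residue field of $R$. A vector in $R^n$ is \emph{unimodular} if its entries generate the unit ideal. Since line bundles over $R$ are trivial, the hypersurface $X \subset \bbP^{n-1}_R$ given by $F = 0$ has an $R$-point if and only if $F$ has a unimodular zero. By a \emph{smooth cubic surface over $R$} we mean the hypersurface defined by a nonsingular cubic form in four variables.

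Suppose that $R$ is a regular domain with fraction field $K$. Colliot-Th\'el\`ene~\cite{ct79} conjectured that
\begin{equation} \label{e.ct}
X(K) \neq \emptyset \quad \Longrightarrow \quad X(R) \neq \emptyset
\end{equation}
when $X$ is a smooth quadric. Panin~\cite{panin} proved this for local rings containing $\mathbb Q$. Further cases in equal characteristic are due to Panin--Pimenov~\cite{pp} and Scully~\cite{scully}. For mixed characteristic, see the recent preprints of Panin--Gaidai-Turlov~\cite{pg} and Tursunbaev~\cite{tursunbaev}. The conjecture has been extended to projective homogeneous schemes, where it is closely tied to the Grothendieck--Serre conjecture; see~\cite{cesnavicius, liu}.

One may ask whether~\eqref{e.ct} holds for other smooth projective $R$-schemes. It does if $\dim(R) \leqslant 1$, by the valuative criterion of properness. In higher dimension a $K$-point need not extend over $R$ when the fibers contain rational curves, and one has to produce a different point. After quadrics, the first hypersurfaces for which this difficulty arises are cubic surfaces. They are not homogeneous, and a cubic surface with a $K$-point need not be stably rational over $K$. As far as we know, \eqref{e.ct} was open for them even over the local ring of the complex affine plane at the origin. Our main result settles this case, apart from small residue fields.

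\begin{thm} \label{thm.main1}
Let $R$ be a regular semi-local domain with fraction field $K$, and let $X$ be a smooth cubic surface over $R$. Assume that every residue field of $R$ has more than $384$ elements (e.g., is infinite). Then the following are equivalent:

\smallskip
(1) $X$ has a point over a finite field extension of $K$ of degree prime to $3$,

\smallskip
(2) $X(K) \neq \emptyset$,

\smallskip
(3) $X(R) \neq \emptyset$.
\end{thm}

Regularity cannot be weakened to normality; see Remark~\ref{rmk.normal}. The number $384$ comes from a crude degree count, and we do not know whether any restriction on the residue fields is needed.

Panin's argument for quadrics uses a semi-local version, due to Panin and Rehmann~\cite{pr}, of Springer's theorem on extensions of odd degree. We follow the same outline, so we need a cubic counterpart of that result. It is convenient to state it in the following terms.

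\begin{defin}
An \emph{\'etale point of degree $d$} of an $R$-scheme $Y$ is an element of $Y(R')$, where $R'$ is a finite \'etale $R$-algebra of constant rank $d$.
\end{defin}

\begin{thm} \label{thm.main2}
Let $R$ be a semi-local ring all of whose residue fields have more than $384$ elements, and let $X$ be a smooth cubic surface over $R$. If $X$ has an \'etale point of degree prime to $3$, then $X(R) \neq \emptyset$.
\end{thm}

Here $R$ need not be regular, or even reduced. When $R$ is a field, this is the conjecture of Cassels and Swinnerton-Dyer for cubic surfaces. Coray~\cite{coray} reduced it to points of degree $4$ and $10$; see also~\cite{ct20}. Voisin~\cite{voisin} used vector bundles of rank two to eliminate degree $10$ in characteristic zero. We claim no novelty for the case of a field.\footnote{We recall that the remaining case of degree $4$ over a field was settled in 2026 by Alexeev and Schreieder, and by Koll\'ar. We have not consulted those papers and do not use their results. Over a field, the construction in Section~\ref{sect.four} may coincide with one of theirs.}

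Theorem~\ref{thm.main2} does not follow formally from that case. Over a field it is enough to treat a generic configuration of points, since rational points of proper varieties specialize. Over a local ring of higher dimension, this kind of specialization is the very thing we want to prove. We therefore show that each step in the reduction of the degree can be made non-degenerate on \emph{every} smooth cubic surface, in every characteristic, and at all closed points of $\Spec(R)$ simultaneously. Each step then becomes linear algebra over $R$. This is done in Sections~\ref{sect.param}--\ref{sect.main2}. Regularity enters only in Section~\ref{sect.main1}, where a finite locally free resolution turns a $K$-point into an \'etale point of degree prime to $3$.

Theorem~\ref{thm.main1} has the following geometric consequence.

\begin{cor} \label{cor.main3}
Let $S$ be a regular integral Noetherian scheme with infinite residue fields, and let $X \to S$ be a smooth family of cubic surfaces in the projectivization of a vector bundle of rank $4$. Assume that $X \to S$ has a rational section. Then every $s \in S$ has a Zariski open neighborhood over which $X \to S$ has a section. The values at $s$ of these local sections are dense in the fiber $X_s$.
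\end{cor}

Our methods do not answer the following question when $n \geqslant 5$. We comment on it in Section~\ref{sect.question}.

\begin{question} \label{q.main4}
Does~\eqref{e.ct} hold for every nonsingular cubic form in $n$ variables over a regular local ring?
\end{question}

\section{Preliminaries on semi-local rings} \label{sect.prelim}

Let $R$ be a semi-local ring. For a maximal ideal $\fm$, we write $k_\fm = R/\fm$ and fix an algebraic closure $\kb_\fm$. The base changes of an $R$-module or an $R$-scheme to the fields $\kb_\fm$ will be called its \emph{closed geometric fibers}.

We will often use the following consequence of Nakayama's lemma. If a map of finitely generated projective $R$-modules is surjective on the closed geometric fibers, then it is a split surjection. In particular, its kernel is projective and commutes with base change.

\begin{lemma} \label{lem.avoid}
Let $M$ be a finitely generated projective $R$-module.

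\smallskip
(a) For each $\fm$, let $P_\fm$ be a non-zero polynomial on $M \otimes \kb_\fm$ of degree less than $|k_\fm|$. Then some $x \in M$ satisfies $P_\fm(x) \neq 0$ for every $\fm$.

\smallskip
(b) If the fields $k_\fm$ are infinite, then some $x \in M$ maps into a prescribed dense open subset of $M \otimes \kb_\fm$ for every $\fm$.
\end{lemma}

\begin{proof}
The bound on the degree ensures that $P_\fm$ does not vanish identically on $M/\fm M$. The map $M \to \prod_\fm M/\fm M$ is surjective. This proves (a), and (b) follows.
\end{proof}

A section of a vector bundle of rank $n$ on a smooth $n$-dimensional variety over an algebraically closed field will be called \emph{transversal} if its zero scheme is finite and reduced. This is an open condition in smooth proper families.

\begin{lemma} \label{lem.bertini}
Assume that the fields $k_\fm$ are infinite. Let $Y \subset \bbP^N_R$ be a closed subscheme, smooth of relative dimension $n$ over $R$.

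\smallskip
(a) Let $E$ be a vector bundle of rank $n$ on $Y$, and let $M \to H^0(Y, E)$ be a linear map, with $M$ finitely generated and projective. Suppose that each $M \otimes \kb_\fm$ contains an element giving a transversal section. Then the zero scheme of some element of $M$ is finite and \'etale over $R$.

\smallskip
(b) If the fibers of $Y$ have degree $e$, then $Y$ has an \'etale point of degree $e$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem.avoid}, some element of $M$ is transversal on every closed geometric fiber. Its zero scheme $Z$ is proper over $R$. By the Jacobian criterion, $Z$ is \'etale over $R$ at all points of its closed fibers. The non-\'etale locus is closed in $Z$ and misses the closed fibers, so it is empty.

(b) Apply (a) to $E = \cO(1)^{\oplus n}$ and to the module of $n$-tuples of linear forms. The hypothesis holds by Bertini's theorem.
\end{proof}

\section{Preliminaries on parametrizations} \label{sect.param}

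In this section $X$ is a smooth cubic surface $F = 0$ over a semi-local ring $R$. For vectors $v, w$ over any $R$-algebra we have
\[ F(\alpha v + \beta w) = \alpha^3 F(v) + \alpha^2 \beta \, \nabla F(v) \cdot w + \alpha \beta^2 \, \nabla F(w) \cdot v + \beta^3 F(w). \]
This gives the classical chord and tangent constructions. If $F(v) = F(w) = 0$, then
\[ c(v, w) = (\nabla F(w) \cdot v) \, v - (\nabla F(v) \cdot w) \, w \]
is a zero of $F$. If $F(v) = 0$, $M$ is an alternating $4 \times 4$ matrix and $w = M \nabla F(v)$, then $\nabla F(v) \cdot w = 0$, so
\[ \tau(v, M) = F(w) \, v - (\nabla F(w) \cdot v) \, w \]
is a zero of $F$.

\begin{defin}
A \emph{parametrization} of $X$ over $R$ is a vector of polynomials $\Phi \in R[u_1, \dots, u_n]^4$ with $F(\Phi) = 0$ whose reduction modulo each $\fm$ is non-zero and defines a dominant rational map $\bbA^n \dashrightarrow X_{k_\fm}$.
\end{defin}

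\begin{lemma} \label{lem.norm}
Let $B$ be an \'etale $R$-algebra of rank $2$. If $X$ has a parametrization of degree $\leqslant e$ over $B$, then it has a parametrization of degree $\leqslant 4e$ over $R$.
\end{lemma}

\begin{proof}
Choose a basis $1, s$ of $B$, and let $\sigma$ be the standard involution of $B$ over $R$. Then $\delta = s - \sigma(s)$ is a unit. Let $\Psi(u)$ be a parametrization over $B$. Substitute $u = u' + s u''$, where $u'$ and $u''$ are tuples of variables fixed by $\sigma$. The vector $\delta^{-1} c(\Psi, \sigma \Psi)$ is $\sigma$-invariant, so it has coefficients in $R$. It is a zero of $F$ of degree $\leqslant 4e$.

Over $\kb_\fm$ the algebra $B$ splits, and $u' + s u''$, $u' + \sigma(s) u''$ are independent tuples of variables. Thus $(\Psi, \sigma \Psi)$ dominates $X \times X$. Finally, $c \colon X \times X \dashrightarrow X$ sends a general pair of points to the third point of $X$ on the line joining them, and so it is dominant.
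\end{proof}

The next proposition is the unirationality construction of Segre and Koll\'ar~\cite{kollar}, carried out over $R$.

\begin{prop} \label{prop.param}
Assume that $|k_\fm| > 32$ for every $\fm$ and that $X(R) \neq \emptyset$. Then $X$ has a parametrization of degree $\leqslant 96$ over $R$.
\end{prop}

\begin{proof}
{\bf Step 1.} We find a point of degree $2$ which lies on no line of any closed geometric fiber. Choose coordinates $(z, y) = (z, y_1, y_2, y_3)$ in which $(1, 0, 0, 0)$ is a zero of $F$, and write
\[ F = z^2 L(y) + z Q(y) + C(y). \]
Work over $\kb_\fm$. Smoothness gives $L \neq 0$. We claim that $Q^2 - 4LC \neq 0$. Suppose not. In characteristic $\neq 2$ we get $4LF = (2zL + Q)^2$, which is impossible for an irreducible cubic $F$. In characteristic $2$ we get $Q = 0$, so $\partial F/\partial z = 0$. The other three partial derivatives have a common zero in $\bbP^3$. By Euler's formula it lies on $X$, contradicting smoothness. This proves the claim.

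Each of the $27$ lines lies in a plane $\lambda_j(y) = 0$ through $(1:0:0:0)$. Apply Lemma~\ref{lem.avoid}(a) to the polynomials $L (Q^2 - 4LC) \lambda_1 \cdots \lambda_{27}$, which have degree $32$. We obtain $y \in R^3$ such that
\[ B = R[s]/(L(y) s^2 + Q(y) s + C(y)) \]
is \'etale of rank $2$, and the zero $v = (s, y) \in B^4$ has the required property.

\smallskip
{\bf Step 2.} Let $M_1$ and $M_2$ be generic alternating matrices. The vector $\Psi = \tau(\tau(v, M_1), M_2)$ has degree $\leqslant 24$ in their entries. We claim that it is a parametrization over $B$. By Lemma~\ref{lem.norm}, this will finish the proof.

We may check the claim over an algebraically closed field. Let $p \in X$ lie on no line of $X$, and let $C_p$ be the intersection of $X$ with its tangent plane at $p$. Every singular point of a non-integral plane cubic lies on a line contained in that cubic. Hence $C_p$ is integral, and $p$ is its only singular point. As $M$ varies, $M \nabla F(p)$ runs through the tangent plane, so $\tau(p, M)$ runs through a dense subset of $C_p$. A general point $q \in C_p$ again lies on no line. The curves $C_q$ are pairwise distinct, because they have distinct singular points. Their union is therefore dense in $X$, as claimed.
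\end{proof}

We can now move an \'etale point into general position at all closed points at once. For homogeneous spaces this is done by a general translation, as in~\cite[Lemma 4.1]{rt}. Here a parametrization takes the place of the group.

\begin{prop} \label{prop.move}
Assume that the fields $k_\fm$ are infinite. Let $R'$ be an \'etale $R$-algebra of rank $d$ with $X(R') \neq \emptyset$. For each $\fm$, number the $d$ homomorphisms of $R$-algebras $R' \to \kb_\fm$, and let $\Omega_\fm \subset (X_{\kb_\fm})^d$ be a dense open subset. Then there is a $p \in X(R')$ whose associated $d$-tuple of geometric points lies in $\Omega_\fm$ for every $\fm$.
\end{prop}

\begin{proof}
The ring $R'$ is semi-local with infinite residue fields. By Proposition~\ref{prop.param}, there is a parametrization $\Phi$ over $R'$, say in $n$ variables. It induces a dominant rational map from $(R' \otimes \kb_\fm)^n = (\kb_\fm^{\,n})^d$ to $(X_{\kb_\fm})^d$. Apply Lemma~\ref{lem.avoid}(b) to the $R$-module $(R')^n$ and to the preimages of the sets $\Omega_\fm$, and evaluate $\Phi$ at the resulting element.
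\end{proof}

We will always take $\Omega_\fm$ to consist of tuples of distinct points. By Nakayama's lemma, $p$ is then a closed immersion $\Spec(R') \hookrightarrow X$.

The last lemma of this section disposes of finite residue fields. Let $R(t)$ be the localization of $R[t]$ at the polynomials which are non-zero modulo every $\fm$. It is a semi-local ring containing $R[t]$, with residue fields $k_\fm(t)$.

\begin{lemma} \label{lem.finite}
Assume that $|k_\fm| > 384$ for every $\fm$.

\smallskip
(a) If $X$ has an \'etale point of degree $2$, then $X(R) \neq \emptyset$.

\smallskip
(b) If $X(R(t)) \neq \emptyset$, then $X(R) \neq \emptyset$.
\end{lemma}

\begin{proof}
(a) By Proposition~\ref{prop.param} and Lemma~\ref{lem.norm}, $X$ has a parametrization of degree $\leqslant 384$ over $R$. By Lemma~\ref{lem.avoid}(a), one of its values is unimodular.

(b) Clearing denominators gives a zero $v(t) \in R[t]^4$ of $F$ which is non-zero modulo every $\fm$. Form a tower $R = R_0 \subset R_1 \subset \cdots$ of \'etale extensions of rank $2$ as follows. To obtain $R_{i+1}$, adjoin a root of a monic quadratic which is irreducible over each finite residue field of $R_i$ and separable over the others. For large $i$, every residue field of $R_i$ has more than $\deg(v)$ elements. Then $v$ takes a unimodular value over $R_i$, so $X(R_i) \neq \emptyset$. Now descend the tower using (a).
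\end{proof}

\section{Points of large degree} \label{sect.large}

In this section and the next, $X$ is a smooth cubic surface over a semi-local ring $R$ with infinite residue fields. Let $\cD$ be the set of degrees of \'etale points of $X$. It is closed under addition, and it contains $3$ by Lemma~\ref{lem.bertini}(b).

Recall that $\omega_{X/R} \simeq \cO(-1)$ and that $H^1(X, \cO(l)) = 0$ for all $l$. The modules $H^0(X, \cO(l))$ and $H^2(X, \cO(l))$ are projective and commute with base change. For $l \geqslant 0$, the rank of $H^0(X, \cO(l))$ is
\[ h(l) = \frac{3l(l+1)}{2} + 1. \]
Note that
\begin{equation} \label{e.h}
h(l) \equiv 1 \!\! \pmod 3, \quad h(l) - h(l-1) = 3l, \quad h(l) + h(l-1) = 3l^2 + 2.
\end{equation}
The first reduction is by residual intersection, in the spirit of Coray~\cite{coray}.

\begin{lemma} \label{lem.link}
Let $l \geqslant 1$. If $d \in \cD$ and $d \leqslant h(l) - 2$, then $3l^2 - d \in \cD$.
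\end{lemma}

\begin{proof}
We first work on a closed geometric fiber. Let $\Omega_1 \subset X^d$ be the open set of tuples which impose independent conditions on $H^0(\cO(l))$. The pairs of sections of $\cO(l)$ vanishing at such a tuple form a vector bundle over $\Omega_1$. The pairs which are transversal, as sections of $\cO(l)^{\oplus 2}$, form an open subset of this bundle. Its image $\Omega \subset \Omega_1$ is open.

To see that $\Omega$ is non-empty, choose a transversal pair $(s_1, s_2)$ by Bertini's theorem, and let $\Gamma$ be its zero scheme. Since $H^1(\cO(-l)) = 0$, the Koszul complex shows that $s_1$ and $s_2$ span $H^0(I_\Gamma(l))$. So $\Gamma$ imposes exactly $h(l) - 2$ conditions, and some $d$ of its points impose independent conditions.

By Proposition~\ref{prop.move}, there is a closed subscheme $Z \subset X$, \'etale of degree $d$ over $R$, whose closed geometric fibers lie in the sets $\Omega$. The kernel $M$ of $H^0(X, \cO(l)) \to H^0(Z, \cO(l))$ is projective and commutes with base change. By Lemma~\ref{lem.bertini}(a), some element of $M^{\oplus 2}$ has a finite \'etale zero scheme, of degree $3l^2$. It contains $Z$ as an open and closed subscheme. The complement of $Z$ is an \'etale point of degree $3l^2 - d$.
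\end{proof}

The second reduction uses the idea of Voisin~\cite{voisin}: realize the given points as the zeros of a section of a rank two bundle, and then vary the section.

\begin{lemma} \label{lem.bundle}
Let $l \geqslant 3$ and $d = h(l-1) + 1$. If $d \in \cD$, then $d - 3 \in \cD$.
\end{lemma}

\begin{proof}
Call a set of $d$ distinct points on a geometric fiber \emph{admissible} if it imposes independent conditions on $H^0(\cO(l))$, and any $d - 1$ of its points impose independent conditions on $H^0(\cO(l-1))$. A general $d$-tuple is admissible.

\smallskip
{\bf Step 1.} Let $Z \subset X$ be a closed subscheme, finite \'etale over $R$, with admissible closed geometric fibers. We carry out the Serre construction over $R$. The local-to-global spectral sequence for $\Ext$ gives an exact sequence
\[ 0 \to \Ext^1(I_Z(l), \cO) \to H^0(Z, \det N_{Z/X} \otimes \cO(-l)) \xrightarrow{\ \partial \ } H^2(X, \cO(-l)). \]
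Here $\partial$ is a map of projective modules of ranks $d$ and $d-1$, and it commutes with base change. On a geometric fiber it is the transpose of the evaluation map $H^0(X, \cO(l-1)) \to H^0(Z, \cO(l-1))$; see the proof of~\cite[Theorem 5.1.1]{hl}. By admissibility, $\partial$ is surjective on the closed geometric fibers, and there its kernel is spanned by a section vanishing at no point of $Z$.

Thus $\Ext^1(I_Z(l), \cO)$ is free of rank one and commutes with base change. A generator of this module also generates the sheaf $\mathcal{E}xt^1(I_Z(l), \cO)$. It therefore defines an extension
\[ 0 \to \cO \xrightarrow{\ \sigma_0 \ } E_Z \to I_Z(l) \to 0 \]
in which $E_Z$ is a vector bundle of rank two and $Z$ is the zero scheme of $\sigma_0$. Since $H^1(X, \cO) = 0$, the module $H^0(X, E_Z)$ is an extension of $H^0(X, I_Z(l))$ by $R$. Hence it is projective and commutes with base change. The same construction works locally over any Noetherian base.

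\smallskip
{\bf Step 2.} On a closed geometric fiber, let $\Omega \subset X^d \times X^3$ be the set of pairs $(Z, T)$ such that $Z$ is admissible, $T$ consists of three distinct points, and the restriction map
\begin{equation} \label{e.restr}
H^0(X, E_Z) \longrightarrow H^0(T, E_Z)
\end{equation}
is surjective and has a transversal section in its kernel. We allow $T$ to meet $Z$.

Apply Step 1 to the universal admissible $d$-tuple. It follows that surjectivity of~\eqref{e.restr} is an open condition, and that the kernels form a vector bundle where it holds. Since transversality is also an open condition, $\Omega$ is open.

We claim that $\Omega \neq \emptyset$. Let $T$ consist of three non-collinear points of $X$, which we take to be the first three coordinate points. The monomials $x_i^{l-1} x_j$, with $1 \leqslant i \leqslant 3$ and $1 \leqslant j \leqslant 4$, show that the first order neighborhood of $T$ in $X$ imposes $9$ independent conditions on $H^0(\cO(l))$. By~\eqref{e.h}, we have $9 + (d - 3) \leqslant h(l)$. Consequently, if $Z$ is a general $d$-tuple and $T$ consists of its first three points, then this neighborhood and the other $d - 3$ points together impose independent conditions. So $H^0(I_Z(l))$ surjects onto $I_Z(l) \otimes \cO_T = E_Z \otimes \cO_T$. Thus~\eqref{e.restr} is surjective. Its kernel contains the transversal section $\sigma_0$. This proves the claim.

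\smallskip
{\bf Step 3.} Since $d, 3 \in \cD$, Proposition~\ref{prop.move}, applied to a product of two \'etale algebras, gives closed subschemes $Z, T \subset X$, \'etale of degrees $d$ and $3$, whose closed geometric fibers lie in the sets $\Omega$. Over $R$, the kernel of~\eqref{e.restr} is projective and commutes with base change. By Lemma~\ref{lem.bertini}(a), it contains a section with finite \'etale zero scheme. This scheme has degree $c_2(E_Z) = d$ and contains $T$. Removing $T$, we get $d - 3 \in \cD$.
\end{proof}

\section{Points of degree four} \label{sect.four}

We keep the assumptions of Section~\ref{sect.large}.

\begin{prop} \label{prop.four}
If $4 \in \cD$, then $X(R) \neq \emptyset$.
\end{prop}

The plan is to attach a tangent vector to each of the four points, so that three quadrics $Q_1, Q_2, Q_3$ vanish on the resulting scheme of length $8$. We will then write $F = \ell_1 Q_1 + \ell_2 Q_2 + \ell_3 Q_3$ and take the common zero of the linear forms $\ell_i$.

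We begin over an algebraically closed field. Let $p_1, \dots, p_4$ be vectors representing four points of $X$, and put $a_{ij} = \nabla F(p_i) \cdot p_j$. Call the quadruple \emph{good} if

\smallskip
(i) the $p_i$ are linearly independent, and none of the points lies on a line of $X$,

\smallskip
(ii) $a_{ij} \neq 0$ for $i \neq j$,

\smallskip
(iii) $a_{ij} a_{jk} a_{ki} \neq a_{ji} a_{kj} a_{ik}$ for distinct $i, j, k$.

\begin{lemma} \label{lem.good}
The good quadruples form a dense open subset of $X^4$.
\end{lemma}

\begin{proof}
The conditions are open, and (i) and (ii) hold for a general quadruple. For (iii), let $p_1, p_2, p_3$ be general points of a smooth plane section of $X$, and let $H$ be the hyperplane class on this curve. The third points on the sides of the triangle $p_1 p_2 p_3$ are
\[ a_{21} p_1 - a_{12} p_2, \qquad a_{32} p_2 - a_{23} p_3, \qquad a_{13} p_3 - a_{31} p_1. \]
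They are distinct, and their determinant is $a_{21} a_{32} a_{13} - a_{12} a_{23} a_{31}$. As a divisor on the curve, their sum has class $3H - 2(p_1 + p_2 + p_3)$. If they were collinear, then $p_1 + p_2 + p_3 - H$ would be $2$-torsion. This fails for general points.
\end{proof}

Fix a good quadruple, and let $x_1, \dots, x_4$ be the coordinates dual to $p_1, \dots, p_4$. To an alternating matrix $D = (D_{ij})$ we attach the vectors $d_i = \sum_j D_{ij} p_j$. Let $\Lambda$ be the space of alternating matrices such that $d_i$ is tangent to $X$ at $p_i$ for each $i$, that is,
\begin{equation} \label{e.lambda}
\sum_{j \neq i} a_{ij} D_{ij} = 0 \qquad (i = 1, \dots, 4).
\end{equation}
Let $W_D$ be the space of quadratic forms $Q$ such that $Q(p_i) = \nabla Q(p_i) \cdot d_i = 0$ for each $i$. These are the forms $\sum_{i < j} q_{ij} x_i x_j$ with $\sum_{j \neq i} q_{ij} D_{ij} = 0$ for each $i$, where we set $q_{ji} = q_{ij}$.

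\begin{lemma} \label{lem.pencil}
The space $\Lambda$ has dimension $2$. Outside a finite union of one-dimensional subspaces, every $D \in \Lambda$ has the following properties.

\smallskip
(a) $D_{ij} \neq 0$ for $i \neq j$.

\smallskip
(b) If $\sum_i x_i Q^{(i)} = 0$ with $Q^{(i)} \in W_D$, then every $Q^{(i)}$ is zero.

\smallskip
(c) $F$ cannot be written as $\ell_1 Q_1 + \ell_2 Q_2$, with $\ell_1, \ell_2$ linear and $Q_1, Q_2 \in W_D$.
\end{lemma}

\begin{proof}
Clearly $\dim(\Lambda) \geqslant 6 - 4 = 2$. Suppose that $D \in \Lambda$ and $D_{12} = D_{13} = 0$. The first equation in~\eqref{e.lambda} gives $D_{14} = 0$. The other three form a linear system in $D_{23}, D_{24}, D_{34}$ with determinant $\pm(a_{23} a_{34} a_{42} - a_{32} a_{43} a_{24}) \neq 0$. So $D = 0$. Thus $\dim(\Lambda) = 2$ and, by symmetry,
\begin{equation} \label{e.coord}
\text{$D_{ij}$ and $D_{ik}$ are coordinates on $\Lambda$ whenever $i, j, k$ are distinct.}
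\end{equation}
In particular, (a) fails on at most six one-dimensional subspaces.

\smallskip
(b) Assume (a), and let $\sum_i x_i Q^{(i)} = 0$. The coefficients of the monomials $x_i^2 x_j$ show that $Q^{(i)}$ does not involve $x_i$. The equations of $W_D$ then give
\[ Q^{(i)} = \beta_i \Big( \frac{x_j x_k}{D_{jk}} + \frac{x_k x_l}{D_{kl}} + \frac{x_l x_j}{D_{lj}} \Big) \]
for some scalar $\beta_i$, where $(i, j, k, l)$ is an even permutation of $(1, 2, 3, 4)$. The coefficient of $x_1 x_2 x_3 x_4 / x_l$ in $\sum_i x_i Q^{(i)}$ is $\sum_{i \neq l} m_{li} \beta_i$, where $m_{li} = 1/D_{jk}$ for $(i, j, k, l)$ even. The matrix $(m_{li})$, with zeros on the diagonal, is alternating. Its Pfaffian is
\[ \frac{1}{D_{12} D_{34}} - \frac{1}{D_{13} D_{24}} + \frac{1}{D_{14} D_{23}}. \]
Multiplying by $\prod_{i < j} D_{ij}$, we obtain a quartic form on $\Lambda$. On the subspace $D_{12} = 0$ it restricts to $D_{13} D_{14} D_{23} D_{24}$, which is non-zero there by~\eqref{e.coord}. So this form vanishes on at most four one-dimensional subspaces. Away from them, every $\beta_i$ is zero.

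\smallskip
(c) Suppose $F = \ell_1 Q_1 + \ell_2 Q_2$ with $Q_1, Q_2 \in W_D$. Since $F$ is irreducible, $\ell_1$ and $\ell_2$ are independent, and so they cut out one of the $27$ lines of $X$. It suffices to show that two linearly independent elements $D, D' \in \Lambda$ cannot give rise to the same line.

If they did, we could also write $F = \ell_1 Q_1' + \ell_2 Q_2'$ with $Q_1', Q_2' \in W_{D'}$. Then $Q_1 - Q_1' = m \ell_2$ and $Q_2 - Q_2' = -m \ell_1$ for some linear form $m$. All four quadrics vanish at $p_i$, while $\ell_1$ and $\ell_2$ do not both vanish there, by (i). Hence $m(p_i) = 0$ for all $i$. So $m = 0$, and $Q_1 \in W_D \cap W_{D'}$.

Write $Q_1 = \sum_{i<j} q_{ij} x_i x_j$ and fix $i$. By~\eqref{e.coord}, the triples $(D_{ij})_{j \neq i}$ and $(D'_{ij})_{j \neq i}$ are independent. Both are orthogonal to $(q_{ij})_{j \neq i}$ and to $(a_{ij})_{j \neq i}$. Therefore $q_{ij} = y_i a_{ij}$ for some scalar $y_i$. It follows that $y_i a_{ij} = y_j a_{ji}$ for all $i \neq j$. Going around a triangle and using (ii) and (iii), we get $y_i = 0$ for all $i$. So $Q_1 = 0$ and $F$ is reducible, a contradiction.
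\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.four}]
Put $V = R^4$. By Proposition~\ref{prop.move} and Lemma~\ref{lem.good}, there are an \'etale $R$-algebra $R'$ of rank $4$ and a unimodular zero $p \in V \otimes R'$ of $F$ which gives a good quadruple on every closed geometric fiber. Consider the map
\[ R' \longrightarrow V, \qquad \lambda \longmapsto (1 \otimes \Tr)(\lambda p). \]
After any base change which splits $R'$, it sends the four standard idempotents $e_i$ to the components $p_i$ of $p$. By (i), it is an isomorphism. We use it to identify $V \otimes V$ with $V \otimes R'$. In this way an element $D \in \bigwedge^2 V$, viewed as an alternating tensor, becomes a vector with entries in $R'$. When $R'$ is split, its components are the vectors $d_i = \sum_j D_{ij} p_j$ attached to an alternating matrix.

By Lemma~\ref{lem.pencil}, the linear map $\bigwedge^2 V \to R'$ given by $D \mapsto \nabla F(p) \cdot D$ is surjective on the closed geometric fibers. So its kernel is projective and commutes with base change. By Lemma~\ref{lem.avoid}, the kernel contains a $D$ which satisfies (a), (b) and (c) of Lemma~\ref{lem.pencil} on every closed geometric fiber.

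Let $R'_0 \subset R'$ be the kernel of the trace. The rule $G \mapsto (G(p), \nabla G(p) \cdot D)$ defines linear maps
\[ \varepsilon_2 \colon \Sym^2 V^* \to R' \oplus R'_0 \qquad \text{and} \qquad \varepsilon_3 \colon \Sym^3 V^* \to R' \oplus R'. \]
Indeed, after a faithfully flat base change which splits $R'$, they are given by
\[ x_i^2 \mapsto (e_i, 0), \qquad x_i x_j \mapsto (0, D_{ij}(e_i - e_j)), \]
\[ x_i^3 \mapsto (e_i, 0), \qquad x_i^2 x_j \mapsto (0, D_{ij} e_i), \qquad x_i x_j x_k \mapsto (0, 0) \]
for distinct $i, j, k$. These formulas and property (a) show that both maps are surjective. Hence $W = \ker(\varepsilon_2)$ and $I = \ker(\varepsilon_3)$ are free of ranks $3$ and $12$, and they commute with base change.

By the Leibniz rule, multiplication maps $V^* \otimes W$ into $I$. By (b), this map is injective on the closed geometric fibers. Both modules have rank $12$, so it is an isomorphism. Our choice of $D$ ensures that $F \in I$. Thus
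\[ F = \ell_1 Q_1 + \ell_2 Q_2 + \ell_3 Q_3, \]
where $Q_1, Q_2, Q_3$ is a basis of $W$ and $\ell_1, \ell_2, \ell_3 \in V^*$. By (c), the forms $\ell_i$ are linearly independent on every closed geometric fiber. Their common kernel is therefore a direct summand of $V$ of rank one. A generator of this summand is a unimodular zero of $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main2}} \label{sect.main2}

By Lemma~\ref{lem.finite}(b), we may replace $R$ by $R(t)$, and so assume that its residue fields are infinite. Let $d$ be the smallest element of $\cD$ which is prime to $3$. We want to show that $d = 1$. Suppose not. By Lemma~\ref{lem.finite}(a), $d \neq 2$, so $d \geqslant 4$.

Let $l$ be the smallest positive integer with $d \leqslant h(l) - 2$. Then $l \geqslant 2$ and $d \geqslant h(l-1) - 1$. Since $h(l-1) - 1$ is divisible by $3$, in fact $d \geqslant h(l-1)$. Adding a multiple of $3$ to $d$, we see that $\cD$ contains $h(l) - 2$ or $h(l) - 3$. By~\eqref{e.h} and Lemma~\ref{lem.link},
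\begin{align*}
h(l) - 2 \in \cD \quad & \Longrightarrow \quad h(l-1) \in \cD && \Longrightarrow \quad h(l) - 3 \in \cD, \\
h(l) - 3 \in \cD \quad & \Longrightarrow \quad h(l-1) + 1 \in \cD && \Longrightarrow \quad h(l) - 2 \in \cD.
\end{align*}
In each row, the second implication is obtained by adding $3(l-1)$. We conclude that $\cD$ contains both $h(l-1)$ and $h(l-1) + 1$.

\smallskip
{\bf Case 1:} $l \geqslant 3$. By Lemma~\ref{lem.bundle}, $h(l-1) - 2 \in \cD$. This number is prime to $3$ and smaller than $d$, a contradiction.

\smallskip
{\bf Case 2:} $l = 2$. Here $h(1) = 4 \in \cD$. By Proposition~\ref{prop.four}, $1 \in \cD$, again a contradiction.
\qed

\section{Proof of Theorem~\ref{thm.main1}} \label{sect.main1}

We will use the following proposition, which holds for arbitrary surfaces.

\begin{prop} \label{prop.index}
Let $R$ be a regular semi-local domain with infinite residue fields and fraction field $K$. Let $Y$ be a smooth projective $R$-scheme of relative dimension $2$. If an integer $n$ divides the degree of every \'etale point of $Y$, then it divides the degree of every closed point of $Y_K$.
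\end{prop}

\begin{proof}
We compute Chern numbers on $Y_K$, and all congruences are modulo $n$. Fix a very ample line bundle $\cO(1)$ on $Y$. Call a non-zero vector bundle $E$ on $Y$ \emph{positive} if $E(-1)$ is globally generated. For such an $E$, the tautological line bundle on the bundle $\bbP(E)$ of rank one quotients is very ample over $R$. It has degree $c_1(E)^2 - c_2(E)$. By Lemma~\ref{lem.bertini}(b), $\bbP(E)$ has an \'etale point of this degree, and hence so does $Y$. Therefore
\begin{equation} \label{e.segre}
c_1(E)^2 - c_2(E) \equiv 0 \qquad \text{for every positive $E$.}
\end{equation}

Let $L$ and $M$ be positive line bundles. Applying~\eqref{e.segre} to $L$, $M$ and $L \oplus M$, we get $L \cdot M \equiv 0$. Positive line bundles generate the Picard group of $Y$, so $L \cdot M \equiv 0$ for all line bundles on $Y$. It follows that $c_2$ modulo $n$ is unchanged by twisting with a line bundle. By the Whitney formula, it is also additive on the Grothendieck group $K_0(Y)$ of vector bundles. Every non-zero vector bundle has a positive twist. Hence~\eqref{e.segre} shows that $c_2 \equiv 0$ on all of $K_0(Y)$.

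Now let $y$ be a closed point of $Y_K$, and let $\Gamma$ be its closure in $Y$. The scheme $Y$ is regular, has finite dimension and carries an ample line bundle. So $\cO_\Gamma$ has a finite resolution by vector bundles. This gives a class in $K_0(Y)$ which restricts to $[\cO_y]$ on $Y_K$. Since $c_2(\cO_y) = -[y]$ by~\cite[Example 15.3.1]{fulton}, we conclude that $\deg(y) \equiv 0$.
\end{proof}

We now prove Theorem~\ref{thm.main1}. Only the implication (1) $\Longrightarrow$ (3) needs an argument. The ring $R(t)$ is a regular semi-local domain with fraction field $K(t)$, and (1) continues to hold over it. By Lemma~\ref{lem.finite}(b), we may therefore assume that the residue fields of $R$ are infinite.

By (1), the surface $X_K$ has a closed point of degree prime to $3$. By Proposition~\ref{prop.index} with $n = 3$, the scheme $X$ has an \'etale point of degree prime to $3$. By Theorem~\ref{thm.main2}, $X(R) \neq \emptyset$.
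\qed

\begin{rmk} \label{rmk.normal}
The implication (2) $\Longrightarrow$ (3) fails for normal local domains, even with residue field $\bbC$. Let $F = \sum f_\alpha x^\alpha$ be the generic cubic form in four variables. Let $R$ be the localization of $\bbC[f_\alpha, v_1, \dots, v_4]/(F(v))$ at the point where $v = 0$ and $F$ is the Fermat cubic. This hypersurface ring is regular away from the locus $v = 0$, which has codimension $3$. So it is a normal domain. The form $F$ is nonsingular over $R$, and $v$ is a non-trivial zero over the fraction field.

A unimodular zero over $R$, reduced modulo $v$, would give a rational point on the generic cubic surface over $\bbC(f_\alpha)$. By specialization, every cubic surface over every field containing $\bbC$ would then have a rational point. However, $x_1^3 + t x_2^3 + t^2 x_3^3 + u x_4^3$ has no non-trivial zero over $\bbC(t, u)$, as one sees from the $u$-adic and then the $t$-adic valuation.
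\end{rmk}

\section{Proof of Corollary~\ref{cor.main3}}

Let $R = \cO_{S, s}$. Over $R$, the given family is a smooth cubic surface in $\bbP^3_R$ with a point over the fraction field. By Theorem~\ref{thm.main1}, it has an $R$-point. By Proposition~\ref{prop.move} with $d = 1$, it has an $R$-point whose value at $s$ lies in any prescribed dense open subset of $X_s$. Since $X$ is of finite type over $S$, every $R$-point extends to a section over an open neighborhood of $s$.
\qed

\section{Some evidence concerning Question~\ref{q.main4}} \label{sect.question}

Theorem~\ref{thm.main1} treats $n = 4$. For completeness, we record the elementary cases, in which no restriction on the residue field is needed.

\begin{prop}
Question~\ref{q.main4} has a positive answer if (a) $n \leqslant 3$, or (b) $R$ is henselian.
\end{prop}

\begin{proof}
(a) For $n \leqslant 2$, the scheme $X$ is finite over the normal ring $R$, so $X(R) = X(K)$. For $n = 3$, it is a smooth curve of genus one over $R$. Since $X$ is regular, the closure of a $K$-point defines a line bundle $L$, of degree one on every fiber. The module $H^0(X, L)$ is free of rank one and commutes with base change. The zero scheme of a generator is a section.

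(b) Let $t_1, \dots, t_r$ be a regular system of parameters of $R$. Apply the valuative criterion of properness successively along the primes $(t_1, \dots, t_i)$. This turns a $K$-point of $X$ into a point over the residue field, which lifts to $R$ by smoothness.
\end{proof}

\end{document}
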